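\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Facts}[Lem]{Facts}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\new}{new}
\DeclareMathOperator{\Levy}{Levy}
\newcommand{\rest}{{\restriction}}
\newcommand{\propb}{\mathfrak{b}}
\newcommand{\PDe}{\mathrm{PD}_{\mathrm{e}}}
\newcommand{\PDz}{\mathrm{PD}^{\emptyset}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{The pressing down game without precipitous ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Relative to a strong cardinal, it is consistent that nonempty wins the
  pressing down game of length $\omega_1$ on a normal ideal on $\aleph_2$, with
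  empty moving first, while no set at all carries a precipitous ideal. This
  solves a problem of Kellner and Shelah. A variant of the forcing leaves no
  precipitous ideal on the successor of a given regular cardinal, whatever
  large cardinals are present.
\end{abstract}

\maketitle

Kellner and Shelah~\cite{KS} separated the pressing down game from
precipitousness for one particular ideal, and raised the problem of doing this
for all ideals at once. We solve this problem. Section~\ref{sec:def} recalls
the games. Section~\ref{sec:results} states the theorems, compares them with
earlier work and explains the plan of the proof.

\section{Definitions}\label{sec:def}

Our conventions are as follows:
\begin{itemize}
  \item $q\leq p$ means that $q$ is the stronger condition. A forcing is
    ${<}\mu$-closed if decreasing sequences of length less than $\mu$ have
    lower bounds.
  \item Ideals are proper, $\sigma$-complete and contain all singletons. Any
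    further completeness or normality is mentioned explicitly.
  \item An ideal $J$ is precipitous if forcing with the $J$-positive sets
    always produces a wellfounded generic ultrapower. We write $k$ for the
    embedding into its transitive collapse.
  \item $E^\kappa_\mu$ is the set of ordinals below $\kappa$ of cofinality
    $\mu$, and $\nu^{+\gamma}$ is the $\gamma$-th cardinal after $\nu$.
  \item $\chi$ is a sufficiently large regular cardinal.
\end{itemize}

\begin{Def}
  Let $I$ be a normal ideal on a regular uncountable $\kappa$. In each round of
  a pressing down game, the player \emph{empty} names a regressive function on
  $\kappa$. The player \emph{nonempty} then shrinks the current set to an
  $I$-positive set on which this function is constant.
  \begin{itemize}
    \item $\PDz(I)$ starts from the set $\kappa$ and has $\omega$ rounds.
      Nonempty wins a run if the chosen sets have a common element.
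    \item $\PDe(I)$ of length $\delta$ starts from a positive set selected by
      empty. At a limit round the current set is the intersection of the
      earlier ones. Nonempty wins a run by making a move in every round
      $\gamma<\delta$.
    \item In the ideal game $\Id(I)$ the players take turns, empty first, in
      building a decreasing $\omega$-sequence of positive sets. Nonempty wins a
      run if these sets have a common element.
  \end{itemize}
  As in~\cite{KS}, $\propb(G)$ says that nonempty has a winning strategy in $G$.
\end{Def}

Clearly $\propb(\PDe(I))$ for a length above $\omega$ implies
$\propb(\PDz(I))$.

\begin{Facts}\label{facts:prec}
  \begin{itemize}
    \item $I$ is precipitous iff empty has no winning strategy in
      $\Id(I)$~\cite{GJM}.
    \item A normal $\kappa^+$-saturated ideal on $\kappa$ is
      precipitous~\cite[22.22]{Jech}.
  \end{itemize}
\end{Facts}

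We say that $\kappa$ is \emph{generically measurable by $S$} if the forcing $S$
adds an elementary embedding $j$ of the universe into a transitive class, with
critical point $\kappa$. This is the usual source of strategies:

\begin{Lem}\label{lem:strategy}
  Let $\mu<\kappa$ be regular, and let $\kappa$ be generically measurable by a
  ${<}\mu$-closed forcing $S$. Then
  $I=\{A\subseteq\kappa:\ \Vdash_S\kappa\notin j(A)\}$ is a normal ideal, and
  $\propb(\PDe(I))$ holds for length $\mu$.
\end{Lem}

\begin{proof}
  Normality is immediate. Along with the run, nonempty builds a decreasing
  sequence in $S$, each member of which forces $\kappa\in j(A)$ for the current
  set $A$. When empty names $f$, nonempty strengthens the condition to decide
  $j(f)(\kappa)=\alpha$, and plays $A\cap f^{-1}\{\alpha\}$. At a limit round, a
  lower bound forces that $\kappa$ lies in the image of the intersection. So
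  the intersection is positive.
\end{proof}

\section{The results}\label{sec:results}

Kellner, Pauna and Shelah~\cite{KPS} showed that nonempty can win the pressing
down game on an ideal without winning the Banach Mazur game on it. In~\cite{KS}
this is improved to $\propb(\PDe(I))$ for a nowhere precipitous $I$ on
$\aleph_2$. By a construction of Gitik~\cite{Gitik08}, a measurable cardinal
suffices for that. The strategy there comes from larger ideals which are
precipitous. At the end of the main discussion in \cite[Section~2]{KS} two
tasks are left open: to destroy all (normal) precipitous ideals by forcing, and
to do this while keeping $\propb(\PDe(I))$ for some $I$. The authors suggest
that this may be impossible. Our main result is that it can be done:

\begin{Thm}\label{thm:main}
  The conjunction of the following is consistent relative to a strong cardinal:
  \begin{enumerate}
    \item CH holds, and $2^{\aleph_2}=\aleph_{\omega_1+1}$.
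    \item $\aleph_2$ is generically measurable by a $\sigma$-closed forcing. In
      particular, $\propb(\PDe(I))$ holds for length $\omega_1$ for some normal
      ideal $I$ on $\aleph_2$.
    \item There is no precipitous ideal, normal or not, on any set.
  \end{enumerate}
\end{Thm}
(The proof is completed in Section~\ref{sec:core}.)

Earlier results point in the opposite direction. Gitik~\cite{Gitik10} and Ferber
and Gitik~\cite{FG} obtain normal precipitous ideals from generic embeddings,
under assumptions on cardinal arithmetic and on the core model. Foreman,
Magidor and Zeman~\cite{FMZ} obtain one from a winning strategy in the Welch
game of length $\omega+1$ on an inaccessible $\kappa$ with
$2^\kappa=\kappa^+$. Generic embeddings without a precipitous ideal on
$\aleph_1$ do occur in extender models with Woodin cardinals, by Schimmerling
and Veli\v{c}kovi\'c~\cite{SV}; see also~\cite{GM}. But those embeddings
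collapse $\aleph_1$ and give no strategy for nonempty, and the absence of
precipitous ideals is a consequence of fine structure.

The idea of~\cite{FMZ} adapts easily to the pressing down game, and shows that
GCH has to fail in Theorem~\ref{thm:main}:

\begin{Lem}\label{lem:gch}
  If $2^\kappa=\kappa^+$ and $\propb(\PDz(I))$ holds for a normal $I$ on
  $\kappa$, then there is a normal precipitous ideal on $\kappa$.
\end{Lem}
(See Section~\ref{sec:gch}.)

The forcing behind Theorem~\ref{thm:main} works at the successor of any regular
cardinal, and needs no special ground model:

\begin{Thm}\label{thm:forcing}
  Assume GCH, let $\mu$ be regular and let $\kappa>\mu$ be
  $(\kappa+\mu+1)$-strong. Then some ${<}\mu$-closed, $\kappa^+$-cc forcing of
  size $\kappa^{+\mu+1}$ forces:
  \begin{enumerate}
    \item $\kappa=\mu^+$, and $\kappa$ is generically measurable by a
      ${<}\mu$-closed forcing.
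    \item Any ${<}\kappa$-complete precipitous ideal on $\kappa$ forces that
      $\kappa$ has cofinality less than $\mu$ in the generic ultrapower. In
      particular, no normal precipitous ideal concentrates on $E^\kappa_\mu$.
  \end{enumerate}
\end{Thm}
(See \ref{lem:lift} and~\ref{cor:noprec}.) The core model is needed only to
pass from here to Theorem~\ref{thm:main}. If we do not ask for the strategy, the
small cofinalities can be handled by forcing as well:

\begin{Thm}\label{thm:mahlo}
  Assume GCH, let $\mu$ be regular and let $\kappa>\mu$ be Mahlo. Then some
  ${<}\mu$-closed, $\kappa^+$-cc forcing of size $\kappa^{+\mu+1}$ forces that
  $\kappa=\mu^+$ and that $\kappa$ carries no ${<}\kappa$-complete precipitous
  ideal.
\end{Thm}
(See Section~\ref{sec:mahlo}.) GCH is used only from $\kappa$ to
$\kappa^{+\mu}$, where a preliminary set forcing can arrange it. So, for
example, a proper class of supercompact cardinals does not imply that there is
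a ${<}\aleph_2$-complete precipitous ideal on $\aleph_2$.

\subsection{The plan}

Let $\theta=\kappa^{+\mu+1}$. We force two things:
\begin{itemize}
  \item There is a wellfounded tree of functions from $\kappa$ to $\kappa$, of
    rank $\theta$, which decrease along the branches. As with the rank of
    Galvin and Hajnal~\cite{GH}, this makes generic embeddings move $\kappa$ at
    least to $\theta$.
  \item Among any $\theta$ many partial functions from $\kappa$ to $\kappa$, one
    is covered by $\mu$ many of the others. So the positive sets of an ideal
    cannot fix representatives for $\theta$ many ordinals below $k(\kappa)$.
\end{itemize}
Collapsing functions~\cite{SV} rule out precipitous ideals through a similar
conflict between the size of $k(\kappa)$ and a chain condition.

We add the functions together with clubs in the style of
Baumgartner~\cite{Baum}, using conditions of size ${<}\mu$ and side conditions
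in the sense of Todor\v{c}evi\'c~\cite{Tod}; compare also~\cite{Asp}. Two
difficulties have to be overcome. A single side condition can constrain $\mu$
many copies of a name at once, which threatens the covering property. We deal
with this in Section~\ref{sec:box}. Also, infinitely many side conditions can
push the rank of a node too high, which threatens closure and with it the
strategy. We deal with this by the counters of Section~\ref{sec:forcing}.

We do not know the exact consistency strength in Theorem~\ref{thm:main}, nor
whether $2^{\aleph_2}$ can be smaller there.

\section{A black box}\label{sec:box}

In Sections \ref{sec:box}--\ref{sec:mahlo} the ground model $V$ satisfies GCH,
$\mu$ is regular and $\kappa>\mu$ is inaccessible. We set
\[
  \lambda=\kappa^{+\mu},\qquad \theta=\lambda^+,\qquad
  \lambda_i=\kappa^{+i+1}\quad(i<\mu),
\]
and $\rho(x)=\sup(x\cap\kappa^+)$ for $x\subseteq\theta$.

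\begin{Def}
  Let $a\in[\theta]^\kappa$.
  \begin{itemize}
    \item A \emph{copying} of $a$ is a strictly increasing $\sigma:a\to\theta$
      such that for each $\eta\in a$ either $\sigma(\eta)=\eta$, or
      $\sigma(\eta)<\eta$ and $\sigma(\eta)\notin a$. Its \emph{new part} is
      $\new(\sigma)=\sigma''a\setminus a$.
    \item A \emph{task} is a pair $(a,(\Sigma_i)_{i<\mu})$, where each
      $\Sigma_i$ consists of $\lambda_i$ many copyings of $a$ with pairwise
      disjoint new parts.
    \item For $F:[\theta]^\mu\times\theta\to[\theta]^{\leq\mu}$, a set
      $x\subseteq\theta$ is \emph{$F$-closed} if $F(t,\eta)\subseteq x$ for all
      $t\in[x]^\mu$ and $\eta\in x$.
  \end{itemize}
\end{Def}

The next lemma lets an $F$-closed set recognize the original from many of its
copies. The diagonalization is of the kind used for the $\omega$-J\'onsson
functions of Erd\H{o}s and Hajnal~\cite{EH} and for Shelah's black boxes. It is
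the reason for choosing $\cf(\lambda)=\mu$.

\begin{Lem}\label{lem:box}
  There is an $F$ such that for every task $(a,(\Sigma_i)_{i<\mu})$ we can
  choose $\sigma_i\in\Sigma_i$, with pairwise disjoint new parts, so that the
  following holds. If $x$ is $F$-closed and meets $\new(\sigma_i)$ for
  unboundedly many $i<\mu$, then
  \begin{equation}\label{eq:link}
    \rho(x)>\rho(a),\quad\text{and}\quad
    \sigma_i^{-1}[x]\subseteq x\ \text{ for all }i<\mu.
  \end{equation}
\end{Lem}

\begin{proof}
  There are $\theta^\lambda=\theta$ tasks. List them as
  $(a^\gamma,(\Sigma^\gamma_i)_{i<\mu})$ for $\gamma<\theta$. We choose the
  $\sigma^\gamma_i$ by induction on $\gamma$, and set
  $y^\gamma=\bigcup_{i<\mu}\new(\sigma^\gamma_i)$.

  At stage $\gamma$, write $\gamma$ as an increasing union of sets $w_i$
  ($i<\mu$) with $|w_i|<\lambda_i$. By induction on $i$, pick
  $\sigma^\gamma_i\in\Sigma^\gamma_i$ whose new part is disjoint from $y^\beta$
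  for all $\beta\in w_i$, and from $\new(\sigma^\gamma_l)$ for all $l<i$. This
  is possible, since fewer than $\lambda_i$ ordinals have to be avoided. So for
  $\beta<\gamma$, the set $y^\beta$ meets $\new(\sigma^\gamma_i)$ for only
  boundedly many $i$.

  If $t\in[\theta]^\mu$ is contained in some $y^\gamma$, take the least such
  $\gamma$ and set
  \[
    F(t,\eta)=\{\rho(a^\gamma)+1\}\cup
      \{\xi\in a^\gamma:\ (\exists i<\mu)\ \sigma^\gamma_i(\xi)=\eta\}.
  \]
  Otherwise set $F(t,\eta)=\emptyset$.

  Suppose that an $F$-closed $x$ meets unboundedly many of the
  $\new(\sigma^\gamma_i)$. Form $t\in[x]^\mu$ by picking one point from each of
  these intersections. Then $\gamma$ is least with $t\subseteq y^\gamma$,
  and~\eqref{eq:link} follows.
\end{proof}

We fix such an $F$. Finite sets are $F$-closed, and so are intersections of
$F$-closed sets. Since $\kappa^\mu=\kappa$, every subset of $\theta$ of size at
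most $\kappa$ is contained in an $F$-closed set of size $\kappa$.

\section{The basic forcing}\label{sec:forcing}

For $\alpha<\kappa$ let $\alpha^*=\max(|\alpha|,\mu)^{+\mu+1}$. This is a
regular cardinal below $\kappa$.

\begin{Def}
  \begin{itemize}
    \item A \emph{node} is a finite nonempty subset of $\theta$.
    \item An \emph{atom} is a pair $(\alpha,\pi)$, where $\alpha<\kappa$ and
      $\pi$ is a strictly increasing function from an $F$-closed (possibly
      empty) subset of $\theta$ into $\alpha^*$. We call $\alpha$ its
      \emph{level}. The atom \emph{covers} the node $s$ if
      $s\subseteq\dom(\pi)$, and then gives $s$ the \emph{value} $\pi(\min s)$.
    \item A \emph{gap} is a triple $(s,\beta,\gamma)$, where $s$ is a node and
      $\beta<\gamma<\kappa$. An atom \emph{violates} this gap if it covers $s$
      and its level is in $(\beta,\gamma]$.
  \end{itemize}
\end{Def}

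We say that a set $p$ covers $s$ at $\alpha$ if some atom of level $\alpha$ in
$p$ covers $s$.

\begin{Def}\label{def:P}
  A condition $p\in P$ is a set of fewer than $\mu$ atoms and gaps such that:
  \begin{itemize}
    \item[(P1)] No atom of $p$ violates a gap of $p$.
    \item[(P2)] If $p$ covers $s$ at $\alpha$, then there is a largest one among
      the values given to $s$ by the atoms of $p$ of level $\alpha$. We call it
      $v^p(\alpha,s)$.
  \end{itemize}
  If $p$ covers $s$ at $\alpha$, we also define the \emph{counter}
  \[
    c^p(\alpha,s)=\min\{\rho(\dom\pi):\ (\alpha,\pi)\in p,\ s\subseteq\dom\pi\}.
  \]
  We set $q\leq p$ if $q\supseteq p$ and, whenever $p$ covers $s$ at $\alpha$,
  \begin{equation}\label{eq:order}
    v^q(\alpha,s)=v^p(\alpha,s)\quad\text{or}\quad c^q(\alpha,s)<c^p(\alpha,s).
  \end{equation}
\end{Def}

When atoms are added, values can only grow and counters can only drop. So
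\eqref{eq:order} says that each increase of a value costs a decrease of its
counter. In particular $\leq$ is transitive.

The \emph{support} $\supp(p)$ is the union of the domains of the atoms and of
the nodes of the gaps in $p$. It has size less than $\kappa$. A strictly
increasing map $\tau$ on $\supp(p)$ transports $p$ to a set $\tau(p)$, by moving
domains and nodes and leaving levels, values and intervals alone. We call two
conditions $p,p'$ \emph{twins} if $p'=\tau(p)$ for such a $\tau$ which is the
identity on $\supp(p)\cap\supp(p')$. For $F$-closed $a$, let $q\rest a$ consist
of the atoms $(\alpha,\pi\rest a)$ for $(\alpha,\pi)\in q$, and of those gaps of
$q$ whose node is contained in $a$.

\begin{Lem}\label{lem:basic}
  \begin{enumerate}
    \item The union of a decreasing sequence of length less than $\mu$ is its
      greatest lower bound.
    \item If $q$ arises from $p\in P$ by adding fewer than $\mu$ atoms of the
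      form $(\alpha,\pi\rest x)$, with $(\alpha,\pi)\in p$ and $x$ $F$-closed,
      then $q\in P$ and $q\leq p$.
    \item If $a$ is $F$-closed and $q\in P$, then $q\rest a\in P$. If moreover
      $q\leq p$ and $\supp(p)\subseteq a$, then $q\rest a\leq p$.
    \item The union of two twins extends both, without changing any of their
      values. $P$ is $\kappa^+$-cc.
  \end{enumerate}
\end{Lem}

\begin{proof}
  (1) Let $q$ be the union of the decreasing sequence $(p_\nu)$. (P1) is clear.
  Suppose that $q$ covers $s$ at $\alpha$. The ordinals $c^{p_\nu}(\alpha,s)$
  are nonincreasing, hence eventually constant. From then on
  $v^{p_\nu}(\alpha,s)$ is constant by~\eqref{eq:order}. So (P2) holds, and $q$
  has the same value and counter at $(\alpha,s)$ as all sufficiently late
  $p_\nu$. It follows that $q\leq p_\nu$ for all $\nu$, and that every lower
  bound extends $q$.

  (2) No node gets covered or receives a value in a new way.

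  (3) For $s\subseteq a$, the atoms of $q$ and of $q\rest a$ give the same
  values to $s$ at each level, and $c^{q\rest a}(\alpha,s)\leq c^q(\alpha,s)$.
  Both claims follow.

  (4) Let $p,p'$ be twins. A node contained in both supports is fixed by $\tau$,
  so it is covered at the same levels and with the same values in $p$ as in
  $p'$. Any other node concerns at most one of the two conditions. This gives
  the first claim. Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma
  and a count of isomorphism types yield two twins among any $\kappa^+$
  conditions.
\end{proof}

Let $Q=\Levy(\mu,{<}\kappa)$. Then $P\times Q$ is ${<}\mu$-closed and
$\kappa^+$-cc, and has size $\theta$. Let $G\times g$ be generic for it, and set
$W=V[G\times g]$. For a node $s$, let $C_s$ be the set of levels at which
$\bigcup G$ covers $s$.

\begin{Lem}\label{lem:generic}
  In $W$ there are functions $f_s:C_s\to\kappa$, and the following holds for
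  all nodes $s$:
  \begin{enumerate}
    \item If $\eta<\min s$ and $t=s\cup\{\eta\}$, then $C_t\subseteq C_s$, and
      $f_t(\alpha)<f_s(\alpha)$ for all $\alpha\in C_t$.
    \item $C_s$ is unbounded in $\kappa$, and contains each of its limit points
      $\alpha<\kappa$ with $\cf(\alpha)\geq\mu$.
    \item The sets $C_{\{\xi\}}$, $\xi<\theta$, are pairwise different.
  \end{enumerate}
\end{Lem}

\begin{proof}
  For $\alpha\in C_s$, choose $p\in G$ with $c^p(\alpha,s)$ minimal.
  By~\eqref{eq:order}, $v^p(\alpha,s)$ is the largest value given to $s$ by any
  atom of level $\alpha$ in $\bigcup G$. Call it $f_s(\alpha)$.

  (1) Let $(\alpha,\pi)\in\bigcup G$ give $t$ the value $f_t(\alpha)$. This atom
  covers $s$, and $f_t(\alpha)=\pi(\eta)<\pi(\min s)\leq f_s(\alpha)$.

  (2) To any condition we can add an atom with domain $s$ at any sufficiently
  high level. So $C_s$ is unbounded. Suppose that $\cf(\alpha)\geq\mu$ and that
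  $p$ does not cover $s$ at $\alpha$. Choose $\beta<\alpha$ above all levels of
  $p$ below $\alpha$. Then $p\cup\{(s,\beta,\alpha)\}$ extends $p$ and forces
  that $C_s\cap\alpha$ is bounded in $\alpha$.

  (3) At a high level, add an atom with domain $\{\xi\}$ and a gap for
  $\{\zeta\}$.
\end{proof}

\section{Nonempty winning}\label{sec:win}

\begin{Lem}\label{lem:lift}
  If $\kappa$ is $(\kappa+\mu+1)$-strong in $V$, then in $W$ we have
  $\kappa=\mu^+$, and $\kappa$ is generically measurable by a ${<}\mu$-closed
  forcing.
\end{Lem}

\begin{proof}
  Let $j:V\to M$ have critical point $\kappa$, with
  $V_{\kappa+\mu+1}\subseteq M$. By passing to the derived extender we may
  assume that $M$ is closed under $\kappa$-sequences, and that every element of
  $M$ has the form $j(h)(z)$ for a function $h$ with domain $V_\kappa$. We note:
  \begin{itemize}
    \item $M$ computes the cardinals up to $\theta$ correctly, so
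      $(\kappa^*)^M=\theta$.
    \item Every subset of $j''\theta$ of size $\mu$ has the form $j(t)$, and
      $j(F)(j(t),j(\eta))=j''F(t,\eta)$. So if $x$ is $j(F)$-closed, then
      $j^{-1}[x]$ is $F$-closed. If $a\in[\theta]^\kappa$ is $F$-closed, then
      $j''a$ belongs to $M$ and is $j(F)$-closed.
    \item If $x\in M$ is a subset of $j(\theta)$ with $|x|^M\leq j(\kappa)$,
      then $x\subseteq j(a)$ for some $F$-closed $a\in[\theta]^\kappa$. Indeed,
      write $x=j(h)(z)$ with $h:V_\kappa\to[\theta]^{\leq\kappa}$, and let $a$
      contain $\bigcup\ran(h)$.
  \end{itemize}
  By the first two items, for $F$-closed $a\in[\theta]^\kappa$ the pair
  \[
    m_a=(\kappa,\ j^{-1}\rest j''a)
  \]
  is an atom in the sense of $M$. These atoms serve as partial master
  conditions.

  Work in $V$. The \emph{trace} of $q\in j(P)$ is
  \[
    \bar q=\{(\alpha,\pi\circ j):\ (\alpha,\pi)\in q,\ \alpha<\kappa\}\cup
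      \{(s,\beta,\gamma):\ (j(s),\beta,\gamma)\in q,\ \gamma<\kappa\},
  \]
  where $\pi\circ j$ has domain $j^{-1}[\dom\pi]$. At each level below $\kappa$,
  the trace gives $s$ the same values that $q$ gives $j(s)$. So $\bar q\in P$.
  The set $j(\bar q)$ consists of gaps of $q$, and of the restrictions to
  $j''\theta$ of the atoms of $q$ of level below $\kappa$. Hence
  $q\cup j(\bar q)\leq q$ by Lemma~\ref{lem:basic}(2), and this condition also
  has trace $\bar q$.

  Let $R$ be the suborder of $j(P)$ consisting of all $q$ such that:
  \begin{itemize}
    \item[(R1)] $q$ has no gap $(j(s),\beta,\gamma)$ with
      $\beta<\kappa\leq\gamma$.
    \item[(R2)] If $q$ covers $j(s)$ at $\kappa$, then
      $v^q(\kappa,j(s))\geq\min s$.
    \item[(R3)] $j(\bar q)\subseteq q$.
  \end{itemize}
  $R$ contains the empty condition and is closed under unions of decreasing
  sequences of length less than $\mu$. The trace of such a union is the union of
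  the traces.

  \emph{The trace is a projection from $R$ to $P$.}
  Restricting an atom does not increase $\rho$. So by (R3), for $q\in R$ and
  $\alpha<\kappa$ we have, whenever either side is defined,
  \begin{equation}\label{eq:trace}
    v^q(\alpha,j(s))=v^{\bar q}(\alpha,s)\quad\text{and}\quad
    c^q(\alpha,j(s))=j(c^{\bar q}(\alpha,s)).
  \end{equation}
  Therefore the trace is order preserving on $R$, and $q\leq j(\bar q)$.

  Now let $q\in R$ and $p\leq\bar q$, and set $r=q\cup j(p)$. We check that $r$
  is a condition. If an atom of $q$ violated a gap of $j(p)$, its trace would
  violate a gap of $p$, although $\bar q\subseteq p$. Suppose that an atom of
  $j(p)$ violates a gap of $q$. This gap has the form $(j(s),\beta,\gamma)$ with
  $\beta<\kappa$, so $\gamma<\kappa$ by (R1). Then $(s,\beta,\gamma)\in p$, and
  again $p$ fails (P1). For (P2), observe that at levels below $\kappa$ the set
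  $r$ gives $j(s)$ exactly the values that $p$ gives $s$. In all other cases $r$
  gives the same values as $q$.

  So $r$ is a condition. Clearly $\bar r=p$ and $r\in R$. Finally, $r\leq q$
  follows from $p\leq\bar q$ and~\eqref{eq:trace}, applied to both $q$ and $r$.

  \emph{$R$ adds an $M$-generic filter.}
  Let $\mathcal A\in M$ be a maximal antichain of $j(P)$ and let $q\in R$. We
  find an extension of $q$ in $R$ below a member of $\mathcal A$. By the chain
  condition, $|\mathcal A|^M\leq j(\kappa)$. So there is an $F$-closed
  $a\in[\theta]^\kappa$ such that $j(a)$ contains the supports of $q$ and of all
  members of $\mathcal A$.

  Set $q_1=q\cup\{m_a\}$. By (R1) this is a condition, and by (R2) it increases
  no value of $q$. So $q_1\leq q$. Choose $q_2\in j(P)$ below $q_1$ and below
  some $p\in\mathcal A$, and let $q_3=q_2\rest j(a)$. By
  Lemma~\ref{lem:basic}(3), $q_3\leq q_1$ and $q_3\leq p$. If
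  $j(s)\subseteq\supp(q_3)$, then $s\subseteq a$, so the atom $m_a\in q_3$ covers
  $j(s)$ at $\kappa$ and gives it the value $\min s$. Hence $q_3$ satisfies (R1)
  and (R2). So $q_3\cup j(\bar q_3)\in R$ is as required.

  \emph{The forcing in $W$.}
  Write $j(Q)=Q\times Q'$, and set
  \[
    S=\{q\in R:\ \bar q\in G\}\times Q'.
  \]
  Consider in $W$ a decreasing sequence of length less than $\mu$ in the first
  factor. It belongs to $V$, and its union is in $R$. The trace of the union is
  the greatest lower bound of a ground model sequence of members of $G$, so it
  is in $G$. Thus $S$ is ${<}\mu$-closed in $W$.

  Let $H_0\times g'$ be $S$-generic over $W$. Since the trace is a projection,
  $H_0\times(g\times g')$ is $R\times j(Q)$-generic over $V$, and the traces of
  the members of $H_0$ generate $G$. The upward closure $H$ of $H_0$ in $j(P)$
  is therefore $M$-generic. It contains $j''G$, because $q\leq j(\bar q)$ for
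  $q\in R$. So $j$ extends to an elementary embedding of $W$ into
  $M[H\times g\times g']$.

  Being the critical point of this embedding, $\kappa$ is regular in $W$. As $Q$
  collapses the cardinals between $\mu$ and $\kappa$, we get $\kappa=\mu^+$.
\end{proof}

\section{No precipitous ideals}\label{sec:noprec}

\subsection{The covering property}

\begin{Lem}\label{lem:cover}
  In $W$, let $(B_\xi)_{\xi<\theta}$ be a sequence of subsets of
  $\kappa\times\kappa$. Then there are $\xi<\theta$ and $\zeta_i\neq\xi$
  ($i<\mu$) such that $B_\xi\subseteq\bigcup_{i<\mu}B_{\zeta_i}$.
\end{Lem}

\begin{proof}
  Work in $V$ with a name for the sequence. By the chain condition there are
  sets $D_\xi\subseteq P\times Q\times(\kappa\times\kappa)$ of size at most
  $\kappa$ such that it is forced that
  \[
    B_\xi=\{z:\ (\exists (p,d)\in G\times g)\ (p,d,z)\in D_\xi\}.
  \]
  Let $a_\xi\in[\theta]^\kappa$ be an $F$-closed set which contains $\xi$ and
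  the supports of all conditions of $P$ that occur in $D_\xi$. Let $e_\xi$ be its
  increasing enumeration. The \emph{type} of $\xi$ consists of $\dom(e_\xi)$ and
  of the pullbacks along $e_\xi$ of two objects: the set $D_\xi$, and the family
  of $F$-closed subsets of $a_\xi$ of size less than $\kappa$. Types are elements
  of $H(\kappa^+)$, which has size $\kappa^+$.

  \emph{Finding copies.}
  For $i<\mu$ choose $N_i\prec H(\chi)$ of size $\lambda_i$ which contains all
  these data, is closed under $\kappa$-sequences and includes $\lambda_i+1$.
  Fix $\xi\in\theta\setminus\bigcup_{i<\mu}N_i$, and write $a=a_\xi$ and
  $e=e_\xi$.

  For the moment fix $i$, and let $N=N_i$. Set
  \[
    u=\{\beta\in\dom(e):\ e(\beta)\notin N\},\qquad
    \hat e(\beta)=\min\bigl(N\cap(\theta+1)\setminus e(\beta)\bigr).
  \]
  Then $u$, $\hat e$ and the type of $\xi$ belong to $N$, and $u\neq\emptyset$.
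  Let $Z$ be the set of all $\zeta$ with the same type as $\xi$ such that
  \[
    e_\zeta(\beta)=\hat e(\beta)\ \text{ for }\beta\notin u,\qquad
    \kappa^+\leq e_\zeta(\beta)<\hat e(\beta)\ \text{ for }\beta\in u.
  \]
  So $Z\in N$ and $\xi\in Z$. In $N$, choose a maximal $Z'\subseteq Z$ such that
  the sets $e_\zeta''u$, $\zeta\in Z'$, are pairwise disjoint. If
  $|Z'|\leq\lambda_i$, then $Z'$ and all these sets are contained in $N$, and we
  could add $\xi$ to $Z'$. So $|Z'|>\lambda_i$, and $|Z'\cap N|=\lambda_i$.

  Let $\zeta\in Z'\cap N$ and $\sigma=e_\zeta\circ e^{-1}$. For $\beta\in u$, the
  ordinal $e_\zeta(\beta)$ is in $N$ and below $\hat e(\beta)$, hence below
  $e(\beta)$. It is not in $a$, since $\sigma$ is injective and fixes $a\cap N$
  pointwise. So $\sigma$ is a copying of $a$ with new part $e_\zeta''u$. For
  subsets of $a$ of size less than $\kappa$, it preserves $\rho$, and it
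  preserves $F$-closedness in both directions. Therefore:
  \begin{equation}\label{eq:iso}
    \parbox{0.82\textwidth}{$\sigma$ is an order isomorphism from the conditions
    with support in $a$ to those with support in $a_\zeta$, and it carries
    $D_\xi$ to $D_\zeta$.}
  \end{equation}
  Let $\Sigma_i$ be the set of these $\lambda_i$ many copyings.

  This defines a task. Let $\sigma_i\in\Sigma_i$ be given by
  Lemma~\ref{lem:box}, and let $\zeta_i\in N_i$ be the index belonging to
  $\sigma_i$. Note that $\zeta_i\neq\xi$.

  \emph{Amalgamating.}
  We claim that $B_\xi\subseteq\bigcup_{i<\mu}B_{\zeta_i}$ is forced. Let
  $(p,d,z)\in D_\xi$ and $q\leq p$. Since $(\sigma_i(p),d,z)\in D_{\zeta_i}$, it
  suffices to find an $i$ such that $q$ is compatible with $\sigma_i(p)$.

  The new parts of the $\sigma_i$ are pairwise disjoint, and $|q|<\mu$. So we
  can choose $i$ large enough that, with $\sigma=\sigma_i$:
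  \begin{itemize}
    \item[(i)] $\new(\sigma)$ is disjoint from the node of every gap of $q$.
    \item[(ii)] If the domain $x$ of an atom of $q$ meets $\new(\sigma)$, then it
      meets $\new(\sigma_l)$ for unboundedly many $l$, and so
      satisfies~\eqref{eq:link}.
  \end{itemize}
  Let $q'=\sigma(q\rest a)$. By Lemma~\ref{lem:basic}(3) and~\eqref{eq:iso},
  $q'\leq\sigma(p)$. We show that $r=q\cup q'$ extends both $q$ and $q'$. The
  key point is:
  \begin{equation}\label{eq:key}
    \parbox{0.82\textwidth}{If $s\subseteq a$ is a node and an atom of $q$ covers
    $\sigma''s$, then this atom covers $s$, and its value for $\sigma''s$ is at
    most its value for $s$.}
  \end{equation}
  This is trivial if $\sigma''s=s$. Otherwise $\sigma''s$ meets $\new(\sigma)$,
  so the atom covers $s$ by (ii). The inequality holds since the atom is
  increasing and $\sigma(\min s)\leq\min s$.

  We check (P1) for $r$. If an atom of $q$ violated a gap
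  $(\sigma''s,\beta,\gamma)$ of $q'$, then by~\eqref{eq:key} it would violate
  $(s,\beta,\gamma)\in q$. Suppose that an atom of $q'$ violates a gap
  $(t,\beta,\gamma)$ of $q$. Then $t\subseteq\sigma''a$, so by (i) the node $t$
  consists of fixed points of $\sigma$. Hence the atom of $q$ that was copied
  violates the same gap, which is impossible.

  It remains to check (P2) and~\eqref{eq:order}. Nodes not contained in
  $\sigma''a$ are not covered by $q'$, so nothing changes for them. Let
  $t=\sigma''s$ be covered by $r$ at $\alpha$. By~\eqref{eq:key}, $q$ covers $s$
  at $\alpha$, and the largest value given to $t$ at $\alpha$ exists and is
  \[
    v^r(\alpha,t)=v^{q'}(\alpha,t)=v^q(\alpha,s).
  \]
  So $r\in P$ and $r\leq q'$. Now assume that $q$ covers $t$ at $\alpha$. If
  $t=s$, the value has not changed. If $t\neq s$, then (ii) applies to every
  atom of $q$ that covers $t$, and so
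  \[
    c^r(\alpha,t)\leq c^{q'}(\alpha,t)\leq\rho(a)<c^q(\alpha,t).
  \]
  Thus $r\leq q$.
\end{proof}

\begin{Lem}\label{lem:rank}
  Assume that $\kappa=\mu^+$ in $W$, and that $J\in W$ is a ${<}\kappa$-complete
  precipitous ideal on $\kappa$. Then no positive set forces that
  $\kappa\in k(C_s)$ for all nodes $s$.
\end{Lem}

\begin{proof}
  Suppose that $A$ forces this. In a generic extension below $A$, we show by
  induction on $\min s$ that $k(f_s)(\kappa)\geq\min s$. Indeed, for every
  $\eta<\min s$, Lemma~\ref{lem:generic}(1) gives
  \[
    k(f_s)(\kappa)>k(f_{s\cup\{\eta\}})(\kappa)\geq\eta.
  \]
  All these ordinals are below $k(\kappa)$. So $A$ forces $k(\kappa)\geq\theta$.

  Hence, in $W$, we can choose for each $\xi<\theta$ a positive
  $A_\xi\subseteq A$ and a function $h_\xi:A_\xi\to\kappa$ such that $A_\xi$
  forces that $h_\xi$ represents $\xi$. Lemma~\ref{lem:cover}, applied to the
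  graphs, gives $h_\xi\subseteq\bigcup_{i<\mu}h_{\zeta_i}$ for some $\xi$ and
  some $\zeta_i\neq\xi$. Since $J$ is ${<}\kappa$-complete, there is an $i$ such
  that
  \[
    \{\alpha\in A_\xi\cap A_{\zeta_i}:\ h_\xi(\alpha)=h_{\zeta_i}(\alpha)\}
  \]
  is positive. This set forces $\xi=\zeta_i$, a contradiction.
\end{proof}

\begin{Cor}\label{cor:noprec}
  Under the same assumptions, $J$ forces that $\kappa$ has cofinality less than
  $\mu$ in the generic ultrapower.
\end{Cor}

\begin{proof}
  The set $k(C_s)\cap\kappa=C_s$ is unbounded in $\kappa$. If $\kappa$ has
  cofinality at least $\mu$ in the ultrapower, then $\kappa\in k(C_s)$ for all
  $s$, by Lemma~\ref{lem:generic}(2) and elementarity.
\end{proof}

Together with Lemma~\ref{lem:lift}, this proves Theorem~\ref{thm:forcing}.

\subsection{Forcing over the core model}\label{sec:core}

We use Jensen's theory of the core model $K$ below $0^{\P}$, the sharp for a
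strong cardinal; see \cite[Chapter~8]{Zeman}, and also
\cite[Section~8]{Schindler}.

\begin{Facts}\label{facts:K}
  \begin{itemize}
    \item If a strong cardinal is consistent, then so is the following: $0^{\P}$
      does not exist, $V=K$, and there is a strong cardinal $\kappa$. In this
      situation GCH holds, and there is no measurable cardinal above $\kappa$.
    \item Assume that $0^{\P}$ does not exist. Then this remains true in set
      forcing extensions, and they have the same $K$. Every elementary
      embedding of $K$ into a transitive class is the map of a linear iteration
      of $K$, without truncations, by extenders from the models of the
      iteration.
  \end{itemize}
\end{Facts}

In the model of the first item, let $k:K\to K'$ be such an iteration map, with
critical point $\nu$. Then $\nu$ is measurable in $K$, and $K$ and $K'$ have the
same subsets of $\nu$. The critical point of each extender used is measurable in
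the current model, so it is at most the current image of $\kappa$. Therefore all
generators of the iteration are below $k(\kappa)$. In other words:
\begin{equation}\label{eq:gen}
  \parbox{0.82\textwidth}{Every element of $K'$ has the form $k(h)(u)$, where
  $h\in K$ is a function on $[\kappa]^{<\omega}$ and
  $u\in[k(\kappa)]^{<\omega}$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Start with $V=K$ and $\kappa$ as in Facts~\ref{facts:K}, and form $W$ with
  $\mu=\omega_1$. Lemmas \ref{lem:lift} and~\ref{lem:strategy} give~(2). The
  forcing adds no reals, so CH holds. We have $\kappa=\aleph_2$ and
  $\theta=\aleph_{\omega_1+1}$ in $W$. Counting names gives $2^\kappa\leq\theta$,
  and Lemma~\ref{lem:generic}(3) gives equality. This shows~(1).

  For (3), suppose that $J\in W$ is a precipitous ideal on some set $Z$, which
  we may take to be an ordinal. Let $U$ be any generic ultrafilter for $J$, and
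  let $k:W\to W'$ be the ultrapower embedding. The core model of both $W$ and
  $W[U]$ is $K$. So $k\rest K:K\to K'$ is an iteration map, where $K'$ is the
  core model of $W'$.

  The critical point of $k$ is a cardinal of $W$ and is measurable in $K$. The
  only such ordinal is $\kappa$. As this holds for every generic $U$, the ideal
  $J$ is ${<}\kappa$-complete.

  Since $K'$ has no new subsets of $\kappa$, the cardinal $\kappa$ is regular in
  $K'$. By elementarity, $W'$ is a $\sigma$-closed forcing extension of $K'$. So
  $\kappa$ has uncountable cofinality in $W'$.

  By~\eqref{eq:gen}, the ordinal represented by the identity function has the
  form $k(h)(u)$. Hence $Y=Z\cap\ran(h)$ belongs to $U$, and $|Y|\leq\kappa$.
  Being positive, $Y$ has size exactly $\kappa$. So the restriction of $J$ to $Y$
  is isomorphic to a ${<}\kappa$-complete precipitous ideal on $\kappa$ which has
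  $W'$ as a generic ultrapower. This contradicts Corollary~\ref{cor:noprec}.
\end{proof}

\section{All cofinalities at once}\label{sec:mahlo}

We prove Theorem~\ref{thm:mahlo}, so now $\kappa$ is only assumed to be Mahlo.
We change the forcing so that each $C_s$ contains a final segment of $\kappa$.

\begin{Def}
  A \emph{promise} of level $\beta<\kappa$ is a pair $(\beta,x)$, where
  $x\subseteq\theta$ is $F$-closed and $|x|<\beta^*$. (Promises and atoms are
  regarded as objects of different kinds.) A level is \emph{open} in $p$ if $p$
  has an atom of that level. A condition $p\in P'$ is a set of fewer than $\mu$
  atoms and promises which satisfies (P2) and:
  \begin{itemize}
    \item[(P3)] If $(\beta,x)\in p$ is a promise and $\alpha\geq\beta$ is open in
      $p$, then $x\subseteq\dom(\pi)$ for some atom $(\alpha,\pi)\in p$.
  \end{itemize}
  The order is defined as in~\ref{def:P}.
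\end{Def}

Supports now include the promised sets, and $q\rest a$ replaces each promise
$(\beta,x)$ by $(\beta,x\cap a)$. Since empty atoms are allowed, $q\rest a$ has
the same open levels as $q$. Property (P3) passes to increasing unions, to
restrictions, and to the union of two conditions with the same open levels.
The last case includes twins, and the conditions $q$ and $\sigma(q\rest a)$ in
the proof of Lemma~\ref{lem:cover}. So Lemmas \ref{lem:basic},
\ref{lem:generic}(1), \ref{lem:cover} and~\ref{lem:rank} hold for $P'$ with the
same proofs, omitting the gaps.

\begin{Lem}\label{lem:tail}
  $P'$ forces that every $C_s$ contains a final segment of $\kappa$.
\end{Lem}

\begin{proof}
  We can add the promise $(\beta,s)$ to any condition, for $\beta$ above its
  open levels. So it suffices to show that every level $\alpha$ can be opened.
  Suppose that $\alpha$ is not open in $p$. Let $y$ be the union of the sets
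  promised by $p$ at levels ${\leq}\alpha$, and let $\pi$ be the transitive
  collapse of $y$. As $|y|<\alpha^*$, the map $\pi$ has values in $\alpha^*$. Add
  to $p$ the empty atom of level $\alpha$, and the atoms $(\alpha,\pi\rest x)$
  for all these promised sets $x$. The result is a condition extending $p$.
\end{proof}

\begin{Lem}\label{lem:proper}
  $P'$ preserves the regularity of $\kappa$.
\end{Lem}

\begin{proof}
  Let $p\in P'$, and fix a name for a function from some $\nu<\kappa$ to
  $\kappa$. Since $\kappa$ is Mahlo, there is an $N\prec H(\chi)$ containing
  these objects, $F$ and $P'$, such that $\delta=N\cap\kappa$ is inaccessible,
  $|N|=\delta$, and $N$ is closed under sequences of length less than $\delta$.
  Then $N\cap\theta$ is $F$-closed. Let $p^*\leq p$ be obtained by adding the
  promise $(\delta,N\cap\theta)$. We show that $p^*$ is $N$-generic. It then
  forces that the function is bounded by $\delta$.

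  Let $D\in N$ be open dense, and let $q\leq p^*$ be in $D$. Let $q^-$ be the
  part of $q$ of level below $\delta$, and let $b=\supp(q^-)$. Then
  $|b|<\delta$. So $N$ contains $b\cap N$, and also the isomorphism type of $b$
  together with $b\cap N$, with $q^-$ and with the family of $F$-closed subsets
  of $b$. By elementarity there are $q'\in D$, $\delta'<\delta$ and a strictly
  increasing $\tau:b\to N\cap\theta$, with $q'\in N$, such that:
  \begin{itemize}
    \item $\tau$ is the identity on $b\cap N$, and preserves $F$-closedness in
      both directions.
    \item The part of $q'$ of level below $\delta'$ is $\tau(q^-)$.
  \end{itemize}
  All levels of $q'$ are below $\delta$, and $\supp(q')\subseteq N$. Let $r$
  consist of $q$, $q'$, and the atoms
  \[
    (\alpha,(\pi\circ\tau)\rest x),\quad\text{for atoms $(\alpha,\pi)\in q'$
    with $\alpha\geq\delta'$ and promises $(\beta,x)\in q^-$}.
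  \]
  The domains of these new atoms are $F$-closed by the choice of $\tau$. We check,
  level by level, that $r$ satisfies (P2) and (P3) and changes no value of $q$ or
  $q'$.
  \begin{itemize}
    \item Below $\delta'$, the set $r$ is the union of the twins $q^-$ and
      $\tau(q^-)$.
    \item Let $\alpha\in[\delta',\delta)$ be open. The promises of $q'$ are kept
      by $q'$. A promise $(\beta,x)\in q^-$ is kept by a new atom, since $q'$
      keeps $(\beta,\tau''x)$. If a new atom covers a node $s\subseteq N$, then
      $\tau''s=s$, so its value already occurs in $q'$. If it covers a node
      $s\not\subseteq N$, then the values of $s$ in $r$ are exactly those of
      $\tau''s$ in $q'$, so there is a largest one.
    \item Let $\alpha\geq\delta$ be open. All atoms of this level belong to $q$.
      The domain of one of them includes $N\cap\theta$, and so this atom keeps
      all promises of $q'$.
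  \end{itemize}
  Hence $r$ extends $q$ and $q'\in D\cap N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mahlo}]
  Force with $P'\times Q$. After forcing with $P'$, the cardinal $\kappa$ is
  regular and there are no new sequences of ordinals of length less than $\mu$.
  So $Q$ is still $\kappa$-cc, and $\kappa=\mu^+$ in the final model. By
  Lemma~\ref{lem:tail}, any generic embedding $k$ with critical point $\kappa$
  satisfies $\kappa\in k(C_s)$ for all nodes $s$. Now apply
  Lemma~\ref{lem:rank}.
\end{proof}

\section{The case $2^\kappa=\kappa^+$}\label{sec:gch}

The argument combines the forcing of partial runs from \cite[Section~5]{KS} with
a tree of positive sets as in~\cite{FMZ}.

\begin{proof}[Proof of Lemma~\ref{lem:gch}]
  Fix a winning strategy for nonempty in $\PDz(I)$. Let $P^*$ be the set of
  finite partial runs according to it, ordered by extension, and let $A(w)$ be
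  the current set after $w$. Call a decreasing sequence $(w_n)_{n<\omega}$ in
  $P^*$, possibly in a forcing extension, \emph{full} if every regressive
  function of $V$ is constant on some $A(w_n)$. In that case the sets $A(w_n)$
  generate a normal $V$-ultrafilter. A $P^*$-generic sequence is full. So for each
  $w$,
  \[
    I_w=\{X\subseteq\kappa:\ \text{there is no $w'\leq w$ with }
      A(w')\subseteq X\}
  \]
  is a normal ideal. If some $I_w$ is $\kappa^+$-saturated, we are done
  by~\ref{facts:prec}.

  Otherwise, list the regressive functions as $(h_\eta)_{\eta<\kappa^+}$. We
  define $w_t\in P^*$ for $t\in(\kappa^+)^{<\omega}$, starting with the empty
  run. Given $w_t$, choose $I_{w_t}$-positive sets $X^t_\eta$ ($\eta<\kappa^+$)
  whose pairwise intersections are in $I_{w_t}$. Let $w_{t^\frown\eta}$ be a
  proper extension of $w_t$ such that $A(w_{t^\frown\eta})$ is a subset of
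  $X^t_\eta$ on which $h_\eta$ is constant.

  A generic branch through $(\kappa^+)^{<\omega}$ takes every value $\eta$, so it
  determines a full sequence. Therefore
  \[
    J=\{X\subseteq\kappa:\ \text{there is no $t$ with }A(w_t)\subseteq X\}
  \]
  is a normal ideal. If $A(w_{t'})\subseteq A(w_t)$, then $t$ and $t'$ are
  comparable. For if they split at $t_0$, then $w_{t'}\leq w_{t_0}$ and
  $A(w_{t'})\subseteq X^{t_0}_\eta\cap X^{t_0}_{\eta'}$ for some
  $\eta\neq\eta'$, although this intersection is in $I_{w_{t_0}}$.

  So in $\Id(J)$, nonempty can answer every positive $X\subseteq A(w_t)$ with a
  set $A(w_{t'})\subseteq X$ such that $t'$ properly extends $t$. The partial runs
  chosen in this way form a run of $\PDz(I)$ according to the winning strategy.
  Hence the sets played have a common element. Thus $\propb(\Id(J))$ holds, and
  $J$ is precipitous.
\end{proof}

\end{document}
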